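\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Cat}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Noncommutative fibrations and acyclic models]
{The spectral sequence of a noncommutative fibration via acyclic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
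We give a short proof of the Leray-Serre theorem of Echterhoff, Nest and
Oyono-Oyono for fibrations of $C^*$-algebras, for arbitrary homology and
cohomology theories and for finite as well as infinite base complexes.
No differential is computed and no orientations are compared. Instead, the
convergence of the spectral sequence over a single simplex forces its
$E_1$-term to be the simplicial cochain complex.
\end{abstract}
\maketitle

\section{Introduction}

Many $C^*$-algebras are fibred over a space without being locally trivial, a
standard example being the group algebra of the discrete Heisenberg group,
whose fibres over the circle are the rotation algebras. One would still like
to compute the $K$-theory of such an algebra from the base and the fibres.
For this purpose Echterhoff, Nest and Oyono-Oyono introduced in \cite{ENO}
the notion of an {\em $h_*$-fibration}, where $h_*$ is a homology theory for
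$C^*$-algebras: over any singular simplex of the base $X$, the bundle $A$ is
required to have the same homology as each of its fibres. The groups
$h_n(A_x)$ then form a group bundle $\HH_n$ over $X$. The main theorem of
\cite{ENO} says that, for a finite simplicial complex $X$, the filtration by
skeleta gives a spectral sequence
$$E_2^{p,q}=H^p(X;\HH_{p+q})\;\Longrightarrow\; h_q(A).$$
It also covers infinite complexes, if $h_*$ is $\sigma$-additive or
$\sigma$-multiplicative, and it has a counterpart for cohomology theories.

The existence and convergence of the spectral sequence are formal (compare
\cite{Massey, Sch}), and the substance of the theorem is the identification
of $E_2$. In \cite[\S 4]{ENO} this is done by calculating $d_1$. The authors
prove a vanishing lemma for simplices with some faces removed, and use it to
describe the homology over an open simplex by an iterated boundary map. Two
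further lemmas on signs determine how this description changes under
permutations of the vertices, and from this they obtain the matrix entries
of $d_1$.

The purpose of this note is to show that all these steps can be left out.
Suppose that the $E_1$-term has been identified with the simplicial cochain
complex in degrees less than $p$, and look at a closed $p$-simplex. Its
augmented simplicial cochain complex is exact, so the augmented
$E_1$-complex can have cohomology only in the columns $p-1$ and $p$. No higher
differential connects two adjacent columns. On the other hand, the fibration
property says that nothing survives to $E_\infty$ apart from the
augmentation. Hence the augmented $E_1$-complex is exact. Its last term is
then a cokernel of a map which we already know, and this extends the
identification to degree $p$. The argument is carried out in
Lemma \ref{lem-two} and Proposition \ref{prop-main}, and the two theorems of
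\cite[\S 4]{ENO} follow as Theorems \ref{thm-hom} and \ref{thm-cohom}.

Building a natural chain map degree by degree from exactness on simplices is
the method of acyclic models of Eilenberg and Mac Lane \cite{EM}, which
Gugenheim and Moore \cite{GM} applied to the spectral sequence of a fibre
space. Arguing backwards from $E_\infty$ to $E_2$ is familiar from Zeeman's
comparison theorem \cite{Zee}. What we add is the observation that the
spectral sequence itself supplies the acyclicity of the models, within the
same induction. Among related results we mention Naarmann's Mayer-Vietoris
spectral sequence for the $K$-theory of a sum of ideals \cite{Naa}, and
Bunke's description of $E$-theory over a locally compact space by sheaves
\cite{Bun}. These concern $K$-theory and $E$-theory, whereas the theories
considered here need not be stable or take values in spectra.

The definitions in \S\ref{sec-prelim} and the construction of the group
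bundle in \S\ref{sec-bundle} follow \cite{ENO}, but we use no result of that
paper. Besides elementary properties of $C_0(X)$-algebras, we need only the
spectral sequence of an exact couple and the acyclicity of a simplex.

\section{Some preliminaries}\label{sec-prelim}

\subsection{Homology theories.}
Throughout, $\Cat$ is a {\em good} category of $C^*$-algebras, i.e., a full
subcategory which contains $\CC$ and is closed under isomorphisms, ideals,
quotients, extensions and suspensions. A {\em homology theory} on $\Cat$ is a
sequence of homotopy invariant covariant functors $h_n$, $n\in\ZZ$, to
abelian groups, with a natural long exact sequence
$$\cdots\to h_n(J)\to h_n(B)\to h_n(B/J)\stackrel{\partial}{\to}
h_{n-1}(J)\to\cdots$$
for every ideal $J$ in $B\in\Cat$. For a {\em cohomology theory} $h^*$ all
arrows are reversed, so that $\partial:h^{n-1}(J)\to h^n(B/J)$.

Let $h$ be one of the functors $h_n$ or $h^n$, and let
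$\bigoplus_iB_i\in\Cat$ be a countable $c_0$-direct sum. The inclusions of the
summands and the projections onto them induce maps
\begin{equation}\label{eq-sum}
\bigoplus_i h(B_i)\stackrel{\alpha}{\longrightarrow}
h\Big(\bigoplus_i B_i\Big)\stackrel{\beta}{\longrightarrow}\prod_i h(B_i)
\end{equation}
whose composition is the inclusion. For finite sums both maps are bijective,
by exactness. The theory is {\em $\sigma$-additive} if $\alpha$ is always
bijective, and {\em $\sigma$-multiplicative} if $\beta$ is always bijective.

\subsection{Bundles and fibrations.}
Let $X$ be a locally compact Hausdorff space and let $A\in\Cat$ be a
$C_0(X)$-algebra, i.e., $A$ is equipped with a non-degenerate
$*$-homomorphism from $C_0(X)$ to the centre of $M(A)$. We put
$A(U)=C_0(U)A$ for $U$ open and $A(Y)=A/A(X\setminus Y)$ for $Y$ closed.
Combining the two defines $A(Y)\in\Cat$ for locally closed $Y$. For $U$ open in
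$Y$ there is an exact sequence
$$0\to A(U)\to A(Y)\to A(Y\setminus U)\to 0,$$
and a partition of $Y$ into open sets decomposes $A(Y)$ into a $c_0$-direct
sum. We write $A_x=A(\{x\})$ for the fibres and $q_x$ for the quotient maps
onto them.

If $Z$ is compact and $f:Z\to X$ is continuous, the pull-back $f^*A$ is the
restriction of the $C_0(Z\times X)$-algebra $C(Z,A)$ to the graph of $f$. Its
fibre at $z$ is $A_{f(z)}$, and $f^*A=A(Z)$ if $f$ is an inclusion.
Composition with a continuous map $g:Z'\to Z$ of compact spaces induces a
$*$-homomorphism $f^*A\to(f\circ g)^*A$ which intertwines $q_{g(z)}$ and $q_z$.
If $Z$ is homeomorphic to a simplex $\Delta^p$, then $f^*A\in\Cat$, since
$C([0,1],B)$ is an extension of $B\oplus B$ by the suspension of $B$ and
$\Delta^p\cong[0,1]^p$.

\begin{defn}
$A$ is an {\em $h_*$-fibration} if $q_{z,*}:h_n(f^*A)\to h_n(A_{f(z)})$ is
bijective for all $p\geq0$, all continuous $f:\Delta^p\to X$, all
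$z\in\Delta^p$ and all $n$. An {\em $h^*$-fibration} is defined by the same
condition on $q_z^*$.
\end{defn}

\section{The group bundle and its cochains}\label{sec-bundle}

A {\em group bundle} over $X$ is a functor from the fundamental groupoid of
$X$ to abelian groups. Let $A$ be an $h_*$-fibration. For a path $\gamma$ in
$X$ we use the evaluations of $\gamma^*A$ at $0$ and $1$ to define
$$c_\gamma=q_{1,*}\circ q_{0,*}^{-1}:h_n(A_{\gamma(0)})\to h_n(A_{\gamma(1)}).$$
Suppose that $Z$ is homeomorphic to a simplex, that $f:Z\to X$ is continuous,
and that $g$ is a path in $Z$ from $u$ to $w$. The homomorphism
$f^*A\to(f\circ g)^*A$ shows that
\begin{equation}\label{eq-transport}
c_{f\circ g}=q_{w,*}\circ q_{u,*}^{-1},
\end{equation}
where the evaluations are now those of $f^*A$. Taking for $Z$ a point, an
interval and a square, we see that $c$ respects constant paths, concatenation
and homotopy with fixed endpoints. This defines the group bundle
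$\HH_n=\{h_n(A_x):x\in X\}$. For an $h^*$-fibration, the maps
$c_\gamma=(q_1^*)^{-1}\circ q_0^*$ define $\HH^n=\{h^n(A_x):x\in X\}$ in the
same way.

From now on $X$ is a {\bf countable, locally finite, finite dimensional}
simplicial complex. Simplices are closed and are regarded as subcomplexes. We
write $\sigma^\circ$ for the open simplex of $\sigma$, and $Y^{(p)}$ for the
$p$-skeleton of a subcomplex $Y$, which is empty for $p<0$.

For a group bundle $\GG$, let $\Gamma(\sigma;\GG)$ be the group of {\em constant}
sections over $\sigma$, i.e., those invariant under transport along paths in
$\sigma$. As simplices are simply connected, evaluation at any point of
$\sigma$ is an isomorphism from $\Gamma(\sigma;\GG)$ onto the fibre. In
particular the restrictions
$\res^\sigma_\tau:\Gamma(\sigma;\GG)\to\Gamma(\tau;\GG)$, $\tau\subseteq\sigma$,
are bijective. By \eqref{eq-transport} and the fibration property,
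$a\mapsto(q_{x,*}a)_{x\in\sigma}$ is an isomorphism
\begin{equation}\label{eq-const}
h_n(A(\sigma))\cong\Gamma(\sigma;\HH_n).
\end{equation}
Likewise $a\mapsto((q_x^*)^{-1}a)_{x\in\sigma}$ identifies $h^n(A(\sigma))$
with $\Gamma(\sigma;\HH^n)$.

Orient the simplices arbitrarily, and let $[\sigma:\tau]=\pm1$ be the usual
incidence number of a face $\tau$ of codimension one in $\sigma$. The
simplicial cochain complex of a subcomplex $Y$ is
$$C^p(Y;\GG)=\prod_{\substack{\sigma\subseteq Y\\ \dim\sigma=p}}\Gamma(\sigma;\GG),
\qquad
(\delta f)(\sigma)=\sum_\tau[\sigma:\tau]\,(\res^\sigma_\tau)^{-1}f(\tau).$$
Its cohomology is $H^*(Y;\GG)$, and that of the subcomplex of finitely
supported cochains is $H^*_{\fin}(Y;\GG)$. The chain groups $C_p(Y;\GG)$ are
the same products, with boundary
$(bf)(\tau)=\sum_\sigma[\sigma:\tau]\res^\sigma_\tau f(\sigma)$. They define
$H_*(Y;\GG)$, and the finite chains $C_p^{\fin}(Y;\GG)$ define
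$H_*^{\fin}(Y;\GG)$.

Over a $p$-simplex $\sigma$, the maps $\res^\sigma_\tau$ identify these with
the ordinary complexes of a simplex with coefficients in the group
$\Gamma(\sigma;\GG)$. Therefore
\begin{equation}\label{eq-acyclic}
0\to\Gamma(\sigma;\GG)\to C^0(\sigma;\GG)\stackrel{\delta}{\to}\cdots
\stackrel{\delta}{\to} C^p(\sigma;\GG)\to0
\end{equation}
is exact, and so is the augmented chain complex. The shape of $\delta$ will
matter only through this exactness and its compatibility with restriction to
subcomplexes.

\section{The Leray-Serre spectral sequence}\label{sec-LS}

We first recall the construction, for a homology theory $h_*$, a
$C_0(X)$-algebra $A\in\Cat$ and a subcomplex $Y$. Put
$$D^{p,q}=h_q(A(Y^{(p)})),\qquad
E_1^{p,q}=h_q(A(Y^{(p)}\setminus Y^{(p-1)})).$$
The long exact sequences
$$\cdots\to E_1^{p,q}\stackrel{\iota}{\to}D^{p,q}\to D^{p-1,q}
\stackrel{\partial}{\to}E_1^{p,q-1}\to\cdots$$
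form an exact couple. By \cite{Massey} (see also \cite[\S 2.2]{McC}) there is
a spectral sequence with differentials $d_r:E_r^{p,q}\to E_r^{p+r,q-1}$, where
$d_1=\partial\circ\iota$ and
$$E_r^{p,q}=
\frac{\iota^{-1}\big(\im(D^{p+r-1,q}\to D^{p,q})\big)}
{\partial\big(\ker(D^{p-1,q+1}\to D^{p-r,q+1})\big)}.$$
For $r>\dim Y$ the denominator is $\ker\iota$ and $D^{p+r-1,q}=h_q(A(Y))$ for
$p\geq0$. Thus the spectral sequence converges to $h_*(A(Y))$, in the sense
that
\begin{equation}\label{eq-conv}
E_\infty^{p,q}\cong F^{p,q}/F^{p+1,q},\qquad
F^{p,q}=\ker\big(h_q(A(Y))\to D^{p-1,q}\big),
\end{equation}
where $F^{0,q}=h_q(A(Y))$ and $F^{p,q}=0$ for $p>\dim Y$. In the column $p=0$
we have $\iota=\mathrm{id}$, and $E_\infty^{0,q}$ is the image of the
restriction map
$$\eps:h_q(A(Y))\to h_q(A(Y^{(0)}))=E_1^{0,q}.$$

To lighten the notation we write $L^p_n(Y)=E_1^{p,n-p}$ and $d=d_1$. Then
$L^\bullet_n(Y)$ is a cochain complex for each $n$, and restriction to a
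subcomplex is a chain map. For a $p$-simplex $\sigma$ we have
$L^p_n(\sigma)=h_{n-p}(A(\sigma^\circ))$. Since
$A(Y^{(p)}\setminus Y^{(p-1)})=\bigoplus_\sigma A(\sigma^\circ)$, restriction to
the $p$-simplices of $Y$ is the map $\beta$ of \eqref{eq-sum}:
\begin{equation}\label{eq-beta}
\beta:L_n^p(Y)\to\prod_{\substack{\sigma\subseteq Y\\ \dim\sigma=p}}L_n^p(\sigma).
\end{equation}

The following lemma replaces the calculation of $d_1$.

\begin{lem}\label{lem-two}
Let $A$ be an $h_*$-fibration and let $\sigma$ be a $p$-simplex of $X$,
$p\geq1$. Suppose that for every $n$ the complex
$$0\to h_n(A(\sigma))\stackrel{\eps}{\to}L^0_n(\sigma)\stackrel{d}{\to}\cdots
\stackrel{d}{\to}L^p_n(\sigma)\to0$$
is exact at $L^k_n(\sigma)$ for $0\leq k\leq p-2$. Then all these complexes
are exact.
\end{lem}

\begin{proof}
Consider the spectral sequence for $Y=\sigma$. The map $\eps$ is injective,
because evaluation at a single vertex is already injective on
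$h_*(A(\sigma))$. So $F^{1,*}=0$, and \eqref{eq-conv} gives $E_\infty^{k,*}=0$
for $k\geq1$.

No differential enters column $0$. Hence $E_\infty^{0,*}=\im\eps$ is a
subgroup of every $E_r^{0,*}$, on which $d_r$ vanishes. Dividing column $0$ by
this subgroup, we obtain a spectral sequence $\bar E_r$ with
$\bar E_\infty=0$, and $\bar E_2^{k,n-k}$ is the cohomology of the displayed
complex at $L_n^k(\sigma)$. By assumption, $\bar E_2$ is concentrated in the
columns $p-1$ and $p$. Since $d_r$ moves $r$ columns to the right, it follows
that $\bar E_2=\bar E_\infty=0$.
\end{proof}

We abbreviate $C^p_n(Y)=C^p(Y;\HH_n)$.

\begin{prop}\label{prop-main}
Let $A$ be an $h_*$-fibration. There is a unique family of chain maps
$$\varphi_Y:L^\bullet_n(Y)\to C^\bullet_n(Y),\qquad
Y\subseteq X\text{ a subcomplex},\ n\in\ZZ,$$
which commutes with restrictions and for which $\varphi^0_v$ is the identity
of $h_n(A_v)$ for each vertex $v$. If $Y$ is finite, then $\varphi_Y$ is an
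isomorphism.
\end{prop}

\begin{proof}
We have $C_n^p(Y)=\prod_\sigma C_n^p(\sigma)$, where $\sigma$ runs through the
$p$-simplices of $Y$. So a family $\varphi^p_Y$ commuting with restrictions
is the same as a choice of maps $\varphi^p_\sigma$, one for each $p$-simplex,
the two being related by
\begin{equation}\label{eq-phi}
\varphi^p_Y=\Big(\prod_\sigma\varphi^p_\sigma\Big)\circ\beta.
\end{equation}
For the same reason the identity $\varphi^p_Yd=\delta\varphi^{p-1}_Y$ holds for
all $Y$ once it holds for all $p$-simplices. If the $\varphi^p_\sigma$ are
bijective, then \eqref{eq-phi} shows that $\varphi^p_Y$ is bijective for
finite $Y$.

We construct isomorphisms $\varphi^p_\sigma$ by induction on $p$, for all $n$
at once. They are given for $p=0$. Let $p\geq1$ and let $\sigma$ be a
$p$-simplex. By \eqref{eq-const} and the induction hypothesis we have a
commutative diagram
{\small
$$\begin{CD}
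h_n(A(\sigma)) @>\eps>> L^0_n(\sigma) @>d>> \cdots @>d>> L^{p-1}_n(\sigma)
@>d>> L^p_n(\sigma)\to 0\\
@V\cong VV @V\cong V\varphi^0_\sigma V @. @V\cong V\varphi^{p-1}_\sigma V @.\\
\Gamma(\sigma;\HH_n) @>>> C^0_n(\sigma) @>\delta>> \cdots @>\delta>>
C^{p-1}_n(\sigma) @>\delta>> C^p_n(\sigma)\to 0.
\end{CD}$$}%
The lower row is exact by \eqref{eq-acyclic}. Hence the upper row is exact at
$L_n^k(\sigma)$ for $k\leq p-2$, and by Lemma \ref{lem-two} it is exact
everywhere. Thus $L^p_n(\sigma)$ and $C^p_n(\sigma)$ are the cokernels of the
arrows entering $L^{p-1}_n(\sigma)$ and $C^{p-1}_n(\sigma)$, and the vertical
isomorphisms identify these two arrows. There is therefore exactly one map
$\varphi^p_\sigma$ with $\varphi^p_\sigma d=\delta\varphi^{p-1}_\sigma$, and it
is an isomorphism.
\end{proof}

\begin{thm}[Leray-Serre spectral sequence for $h_*$-fibrations]\label{thm-hom}
Let $h_*$ be a homology theory on a good category $\Cat$, and let $A\in\Cat$
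be an $h_*$-fibration over a countable, locally finite, finite dimensional
simplicial complex $X$. The spectral sequence of the skeleta converges to
$h_*(A)$ as in \eqref{eq-conv}, and
\begin{enumerate}
\item $E_2^{p,q}\cong H^p_{\fin}(X;\HH_{p+q})$ if $X$ is finite or $h_*$ is
$\sigma$-additive;
\item $E_2^{p,q}\cong H^p(X;\HH_{p+q})$ if $h_*$ is $\sigma$-multiplicative.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i), the map $\beta$ of \eqref{eq-beta} is injective and its image is
the direct sum. In case (ii) it is bijective. By \eqref{eq-phi}, the chain map
$\varphi_X$ is accordingly an isomorphism from $L^\bullet_n(X)$ onto the
complex of finitely supported cochains, or onto the complex of all cochains.
Take cohomology in degree $p$, with $n=p+q$.
\end{proof}

We turn to a cohomology theory $h^*$. The same extensions now give a spectral
sequence with
$$E^1_{p,q}=h^q(A(Y^{(p)}\setminus Y^{(p-1)})),\qquad
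d^r:E^r_{p,q}\to E^r_{p-r,q+1}.$$
It converges to $h^*(A(Y))$: we have $E^\infty_{p,q}\cong F_{p,q}/F_{p-1,q}$,
where $F_{p,q}$ is the image of $h^q(A(Y^{(p)}))$ in $h^q(A(Y))$.

\begin{thm}[Leray-Serre spectral sequence for $h^*$-fibrations]\label{thm-cohom}
Let $h^*$ be a cohomology theory on $\Cat$, and let $A\in\Cat$ be an
$h^*$-fibration over $X$, with $X$ as above. Then the spectral sequence
converging to $h^*(A)$ satisfies
\begin{enumerate}
\item $E^2_{p,q}\cong H_p^{\fin}(X;\HH^{p+q})$ if $X$ is finite or $h^*$ is
$\sigma$-additive;
\item $E^2_{p,q}\cong H_p(X;\HH^{p+q})$ if $h^*$ is $\sigma$-multiplicative.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L_p^n(Y)=E^1_{p,n-p}$. The proofs of Lemma \ref{lem-two} and Proposition
\ref{prop-main} involve only kernels, cokernels and products, so they remain
valid with all arrows reversed. In the lemma, the map
$L_0^n(\sigma)\to h^n(A(\sigma))$ is now surjective, and one replaces column $0$
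by the kernel of $E^r_{0,*}\to E^\infty_{0,*}$. In the proposition, products
become direct sums, and the last terms of the two rows are identified as
kernels. The result is a chain map
$$\psi:C^{\fin}_\bullet(X;\HH^n)\to L^n_\bullet(X),\qquad
\psi_p=\alpha\circ\bigoplus_{\dim\sigma=p}\psi_\sigma,$$
with isomorphisms $\psi_\sigma:\Gamma(\sigma;\HH^n)\to h^{n-p}(A(\sigma^\circ))$.
In case (i) the map $\alpha$ is bijective, and we are done.

In case (ii) we use $\beta$ and the $\psi_\sigma^{-1}$ to identify $L_p^n(X)$
with $C_p(X;\HH^n)$. Then $\psi$ becomes the inclusion of the finite chains,
so $d^1$ and $b$ agree on finite chains. To see that they agree on all chains,
fix a $(p-1)$-simplex $\tau$, and let $\sigma_1,\dots,\sigma_m$ be the
$p$-simplices containing it. The set
$U=\tau^\circ\cup\sigma_1^\circ\cup\dots\cup\sigma_m^\circ$ is open in
$X^{(p)}$, so there is a morphism of extensions
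{\small
$$\begin{CD}
0@>>>\bigoplus_{i=1}^mA(\sigma_i^\circ)@>>>A(U)@>>>A(\tau^\circ)@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>A(X^{(p)}\setminus X^{(p-1)})@>>>A(X^{(p)})@>>>A(X^{(p-1)})@>>>0.
\end{CD}$$}%
By naturality of $\partial$, the value $(d^1f)(\tau)$ depends only on
$f(\sigma_1),\dots,f(\sigma_m)$. The same holds for $(bf)(\tau)$. We may thus
replace $f$ by a finite chain, and conclude that $d^1=b$.
\end{proof}

\begin{remark}
{\bf (1)} The identification of $E_2$ is natural in $A$. Indeed, a
$C_0(X)$-linear $*$-homomorphism between $h_*$-fibrations induces chain maps
on $L^\bullet_n$ and $C^\bullet_n$ which commute with restrictions and with
$\varphi^0$. They commute with every $\varphi^p$ by induction, since
$d:L_n^{p-1}(\sigma)\to L_n^p(\sigma)$ is surjective for each $p$-simplex
$\sigma$ with $p\geq1$.

\noindent
{\bf (2)} We never used the combinatorics of a simplex, but only that each
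closed cell is a finite subcomplex homeomorphic to a ball. Both theorems
therefore hold, with the same proofs and with cellular (co)chains, for the
skeleta of any countable, locally finite, finite dimensional regular
CW-complex.
\end{remark}

\end{document}
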